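\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\co}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ep}{\varepsilon}
\newcommand{\Nm}{\mathbf N}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
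\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}

\theoremstyle{plain}
\newtheorem{BigThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\theBigThm}{\Alph{BigThm}}
\numberwithin{equation}{section}

\begin{document}
\title[Anticyclotomic Selmer ranks]{Anticyclotomic Selmer ranks of CM elliptic curves: uniformity in $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be a CM elliptic curve of conductor $N$, and let $p>3$ be a
prime of good supersingular reduction. Agboola and Howard determined, up
to a constant, the corank of the $p$-primary Selmer group of $E$ over
the $n$-th anticyclotomic layer for $n\gg0$. We prove that their formula
holds as soon as $p^n\ge CN^{1/2+\delta}$, where $C$ is effective and
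depends only on $\delta$. For all but finitely many $p$ it therefore
holds for every $n\ge1$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The rank of a CM elliptic curve in an anticyclotomic tower is eventually
governed by root numbers. Greenberg \cite{Gr} observed that at an inert
prime these alternate from one layer to the next, and Rohrlich \cite{Ro}
proved that, in any one tower, only finitely many of the twisted
$L$-functions vanish to order greater than one. The corresponding
formula for Selmer coranks is the main theorem of Agboola and Howard
\cite{AH}. Their finer results depended on a conjecture of Rubin
\cite{Ru87}, which has since been proved by Burungale, Kobayashi and Ota
\cite{BKO}. Rohrlich's theorem has been extended to arbitrary class
number by Jia \cite{Ji}, and rank formulas are now known for CM abelian
varieties and at ramified primes (see \cite{LX}, \cite{BKNO}). In these
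formulas the prime is fixed, and the layer at which the regular growth
begins is left unspecified. Our purpose is to bound this layer,
uniformly in the prime and in the curve.

Let $E/\Q$ be an elliptic curve of conductor $N$ whose endomorphism ring
over $\overline\Q$ is the ring of integers $\co$ of an imaginary
quadratic field $K$, and let $\ep=\pm1$ be its root number. For a prime
$p>3$ not dividing $N$, denote by $D_n$ the layer of degree $p^n$ in the
anticyclotomic $\Z_p$-extension of $K$. When $p$ is inert in $K$ we put
$\fp=p\co$. We write $\phi$ for Euler's function. Our main result is the
following; Theorem \ref{final} also treats split primes and
Mordell--Weil ranks.

\begin{BigThm}\label{A}
For every $\delta>0$ there is an effectively computable constant
$C=C(\delta)$, independent of $E$ and $p$, such that the following
statements hold whenever $p$ is inert in $K$.

(i) There is an integer $e=e(E,p)$ such that
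\begin{equation}\label{E:formula}
\corank_{\co_\fp}\Sel_{\fp^\infty}(E/D_n)
=e+\sum_{1\le k\le n,\ (-1)^k=\ep}\phi(p^k)
\end{equation}
for every $n$ with $p^n\ge CN^{1/2+\delta}$. In particular, if
$p\ge CN^{1/2+\delta}$, then \eqref{E:formula} holds for all $n\ge1$.

(ii) If $p\ge CN^{1/2+\delta}$, $\ord_{s=1}L(E/\Q,s)\le1$ and
$p\nmid\#\Sha(E/\Q)$, then \eqref{E:formula} holds for all $n\ge0$, with
$e=\rank E(\Q)$.
\end{BigThm}

Part (i) makes no assumption on the rank of $E$, or on the $p$-adic
valuation of any $L$-value or regulator. We deduce it from a
nonvanishing theorem in which $K$ may be any imaginary quadratic field.
Let $\Delta$ be the discriminant of $K$ and $\eta$ its quadratic
character. Let $\psi$ be a Hecke character of $K$ of conductor $\ff$
with $\psi(\alpha\co)=\alpha$ for $\alpha\equiv1\pmod\ff$. Its
\emph{level} is $N=|\Delta|\Nm\ff$, and we call it \emph{self-dual} if
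$\psi(a\co)=\eta(a)a$ for all positive integers $a$ prime to $N$. The
character attached to $E$ is self-dual and $K$-valued, and its level is
the conductor of $E$. Write $\omega(m)$ for the number of distinct prime
factors of $m$.

\begin{BigThm}\label{B}
Let $F\subset\bC$ be a number field and let $0<\delta<1$. There is an
effectively computable constant $C(F,\delta)$ with the following
property. Let $\psi$ be an $F$-valued self-dual character of level $N$
of an imaginary quadratic field $K\subset F$. Let $\chi$ be a ring class
character of $K$ of order $m$ and conductor $f\co$, where $f$ is an
integer prime to $N$. If $f\ge C(F,\delta)$ and
\begin{equation}\label{E:hyp}
m\ge\delta\,3^{\omega(m)}f^{2/3},\qquad m\ge(Nf^2)^{1/4+\delta},
\end{equation}
then $\ord_{s=1}L(\psi\chi,s)\le1$.
\end{BigThm}

For fixed $\psi$ and $\kappa>0$, this applies to all but finitely many
$\chi$ of conductor prime to $N$ with $m\ge f^{2/3+\kappa}$. It also
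applies to all but finitely many $\chi$ of conductor $p^c$ with $c\ge3$
and $p\nmid 2N$, where both $p$ and $c$ vary (Remark \ref{R:cubes}).

As in \cite{Ro}, we average over the Galois conjugates of $\chi$. The
idea of mollifying such an average is due to Chinta \cite{Ch}. The error
terms involve the ideals of small norm in the kernel of $\chi$, and we
count these by multiplying them together, as Bourgain, Konyagin and
Shparlinski \cite{BKS} and Cilleruelo and Garaev \cite{CG} do for
rational numbers. The closest earlier work is that of Pa\c sol and
\c Turca\c s \cite{PT} on Dirichlet twists. They combine these tools
with cancellation among root numbers to treat conductors $p^c$ with
$c\ge4$, and conclude that for large $p$ the rank in the cyclotomic
$\Z_p$-extension is constant from the layer of degree $p^2$ onwards.

Two further ingredients are needed here. First, the product argument
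requires the kernel of $\chi$ to have order at most $f^{1/3-\kappa}$,
whereas for the characters of order $p^2$ of $\Gal(D_2/K)$ it has order
about $f^{1/3}$. At this boundary we save a power of $f$ on the ideals
that have a divisor of intermediate size, and a power of $\log f$ on the
others by a sieve (Proposition \ref{P:critical}). Second, a logarithmic
saving leaves no room for divisor bounds on the remaining terms. We
therefore use a mollifier whose effect can be computed exactly, both for
the central value and for the derivative (Lemma \ref{L:mollifier}).

One expects \eqref{E:formula} to hold for all $n\ge0$, for all but
finitely many $p$, whatever the rank of $E$. When the analytic rank is
at least two, we do not prove the one remaining case $n=0$. It depends
on the characters of order $p$, for which $m=f^{1/2}$, and for these we
obtain only the bound in Theorem \ref{final}(ii).

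\section{Primitive ideals}\label{S:ideals}

In Sections \ref{S:ideals}--\ref{S:values}, $\psi$ and $\chi$ are as in
Theorem \ref{B} and satisfy \eqref{E:hyp}. Since $F$ has finitely many
subfields, we may regard $K$ as fixed. Implied constants are effective
and depend only on $F$ and $\delta$, and $f$ is assumed to be large in
terms of $F$ and $\delta$. We write $X\lesssim Y$ if
$X\ll_\kappa f^\kappa Y$ for every $\kappa>0$. For example, an ideal of
norm $f^{O(1)}$ has $\lesssim1$ divisors.

Let $G=\Pic(\Z+f\co)$, and let $H\subset G$ be the kernel of $\chi$. The
class number formula for orders gives $m\le\#G\ll f\log\log f$. Hence
$3^{\omega(m)}\lesssim1$, and \eqref{E:hyp} implies that $N\le f^2$. Set
$$
t=3^{-\omega(m)}f^{1/3}\log\log f,\qquad z=f^{\delta/100},\qquad
Z=f^{1/20}.
$$
Then $\#H\ll t$ and $f^{1/3}\lesssim t\lesssim f^{1/3}$.

Let $\cP$ be the set of integral ideals of $\co$ that are prime to $Nf$
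and \emph{primitive}, that is, divisible by no rational integer greater
than $1$. All prime factors of such an ideal are split. The letter $\fl$
always denotes a prime ideal in $\cP$, and $\ell$ is then its norm. An
ideal of $\cP$ is \emph{rough} if each of its prime factors has norm
greater than $Z$.

\begin{Lem}\label{L:class}
Let $g\in G$ and $x\ge1$. The number of $\fa\in\cP$ in the class $g$
with $\Nm\fa\le x$ is $O(1+x/f)$. The number of these that are rough is
$$
O\left(Z^2+\frac{x}{f(\log f)^{1/3}}\right).
$$
\end{Lem}

\begin{proof}
Let $Q=aX^2+bXY+cY^2$ be the reduced form of discriminant $\Delta f^2$
attached to $g^{-1}$; thus $0<a\ll f$. By the correspondence between
forms and ideals \cite[\S7]{Co}, the ideals $\fa\in\cP$ in the class $g$
inject into the set of coprime pairs $(X,Y)\in\Z^2$, in such a way that
$\Nm\fa=Q(X,Y)$. We have
$$
4aQ(X,Y)=(2aX+bY)^2+|\Delta|f^2Y^2.
$$
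So $Q(X,Y)\le x$ forces $|Y|\ll\sqrt{ax}/f$, and for each $Y$ it
confines $X$ to an interval of length $U=2\sqrt{x/a}$. There are two
coprime pairs with $Y=0$. If some $Y\ne0$ occurs, then
$x\gg f^2/a\gg a$, so $U\gg1$, and the number of pairs with $Y\ne0$ is
$\ll U\sqrt{ax}/f\ll x/f$.

For the second assertion we may increase $x$ and assume that
$x\ge fZ^2$, so that $U\gg Z$. Fix $Y\neq0$, and let $q\nmid f$ be a
rational prime that splits in $K$. There is a residue class of $X$
modulo $q$ on which $q\mid Q(X,Y)$. Indeed, if $q\mid Y$ we take
$X\equiv0$, and otherwise we use the fact that $Q$ has two distinct
zeros on $\mathbf P^1(\mathbf F_q)$. A rough ideal avoids this class for
every such $q\le Z$. The upper bound sieve \cite[Theorem 2.2]{HR} and
Mertens' theorem for split primes leave
$$
\ll U\prod_{q\le Z,\ q\nmid f,\ \eta(q)=1}\left(1-\frac1q\right)
\ll U\,\frac{\log\log f}{(\log f)^{1/2}}
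$$
values of $X$. Summing over $Y$ completes the proof.
\end{proof}

By a \emph{coset} we shall mean the set $\cC$ of ideals of $\cP$ on
which $\chi$ takes a given value. Let $\nu(x)$ be the largest number of
ideals of norm at most $x$ in any one coset, and define $\nu_0(x)$ in
the same way using only rough ideals. Lemma \ref{L:class} gives
\begin{equation}\label{E:trivial}
\nu(x)\ll\#H\cdot(1+x/f)\ll t(1+x/f).
\end{equation}
The next lemma is the product argument mentioned in the Introduction.
The random choice used to prevent cancellation is the same device as in
\cite[Lemma 9]{PT}.

\begin{Lem}\label{L:product}
(i) For $1\le x\le f^2$ we have
$\nu(x)\lesssim\min(x^{1/2},f^{1/3})+xf^{-2/3}$. In particular
$\nu(x)\lesssim x^{1/2}$ for $x\le f$.

(ii) For $z\le x\le f^{2/3}/z$ we have $\nu(x)\lesssim x^{1/2}z^{-1/30}$.
\end{Lem}

\begin{proof}
If $x\ge f^{2/3}$, then (i) follows from \eqref{E:trivial}. Suppose that
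$x=f^u$ with $u\le2/3$, and take $\nu(x)$ ideals of norm at most $x$ in
one coset. Choose one of the two primes above each split rational prime,
independently and uniformly at random. A primitive ideal with $j$
distinct prime factors is composed of chosen primes with probability
$2^{-j}\gtrsim1$. For some choice, therefore, $\gtrsim\nu(x)$ of our
ideals are composed of chosen primes. Fix $k\ge1$. The products of $k$
such ideals are primitive, lie in one coset and have norm at most $x^k$,
and each arises in $\lesssim1$ ways. By \eqref{E:trivial},
$$
\left(\nu(x)x^{-1/2}\right)^k\lesssim f^{1/3-ku/2}+f^{ku/2-2/3},
$$
with implied constants depending also on $k$.

If $1/2<u\le2/3$, take $k=2$ to obtain
$\nu(x)x^{-1/2}\lesssim(xf^{-2/3})^{1/2}$. If $0<u\le1/2$, take $k$ with
$3/4\le ku\le5/4$ to obtain
$\nu(x)x^{-1/2}\lesssim f^{-1/(24k)}\le x^{-1/30}$. Here $k$ is bounded
when $u$ is bounded below, and this proves (ii). It also proves (i),
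since for $u<\kappa$ we may use $\nu(x)\ll x\le f^\kappa$.
\end{proof}

Lemma \ref{L:product} gives no saving over $x^{1/2}$ when $x$ is close
to $f^{2/3}$. In this range we make use of common factors.

\begin{Lem}\label{L:pairs}
Let $1\le y\le x\le f$, and let $\cC$ be a coset. The number of pairs of
ideals in $\cC$ of norm at most $x$ whose greatest common divisor has
norm greater than $y$ is
$$
\lesssim x^{1/2}f^{1/6}+x^2f^{-2/3}y^{-3/2}.
$$
\end{Lem}

\begin{proof}
Write the pair as $(\fg\fc,\fg\fc')$ with $\fc$ and $\fc'$ coprime, and
suppose that $w<\Nm\fg\le2w$, where $w=2^jy<x$ and $j\ge0$. As $\fc$ and
$\fc'$ are primitive and coprime, the ideal $\fc\overline{\fc'}$ is
primitive. Its class lies in $H$ and its norm is at most $(x/w)^2$. It
determines $(\fc,\fc')$ up to $\lesssim1$ possibilities, and $\fc$
determines the coset of $\fg$. By Lemma \ref{L:product}(i), applied to
both $\fg$ and $\fc\overline{\fc'}$, the number of such pairs is
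$$
\lesssim w^{1/2}\left(\min(x/w,f^{1/3})+x^2w^{-2}f^{-2/3}\right)
\le x^{1/2}f^{1/6}+x^2f^{-2/3}w^{-3/2}.
$$
Now sum over the $O(\log f)$ values of $w$.
\end{proof}

Call $\fa\in\cP$ \emph{factorable} if it has a divisor whose norm lies
in $(z,Z]$.

\begin{Prop}\label{P:critical}
Suppose that $f^{3/5}\le x\le f^{3/4}$.

(i) Each coset contains $\lesssim x^{1/2}z^{-1/8}$ factorable ideals of
norm at most $x$.

(ii) We have $\nu_0(x)\ll\beta x$, where
$\beta=(t/f)^{1/2}(\log f)^{-1/6}$.
\end{Prop}

\begin{proof}
(i) If $x\ge f^{2/3}z^{1/4}$, this follows from \eqref{E:trivial}, so
assume the contrary. For $y=2^jz\le Z$ with $j\ge0$, let $\cB_y$ be the
set of ideals in the coset, of norm at most $x$, that have a divisor
with norm in $(y,2y]$. Assign one such divisor to each of them. There
are $O(y)$ possible divisors, so by the Cauchy--Schwarz inequality
$\gg(\#\cB_y)^2/y$ ordered pairs are assigned the same one. Lemma
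\ref{L:pairs} gives
$$
(\#\cB_y)^2\lesssim Zx^{1/2}f^{1/6}+x^2f^{-2/3}z^{-1/2}
\le xf^{-1/12}+xz^{-1/4}\ll xz^{-1/4}.
$$
Take square roots and sum over $y$.

(ii) We count pairs $(\fr,\fr')$ of rough ideals of norm at most $x$ in
one coset. If $\fr$ and $\fr'$ are coprime, then $\fr\overline{\fr'}$ is
a rough ideal of $\cP$, with class in $H$ and norm at most
$x^2\le Z^{30}$. It has at most $30$ prime factors, counted with
multiplicity, and so it arises from $O(1)$ pairs. By Lemma
\ref{L:class}, there are $\ll tZ^2+\beta^2x^2$ coprime pairs. For every
other pair the greatest common divisor has norm greater than $Z$, so by
Lemma \ref{L:pairs} there are
$$
\lesssim x^{1/2}f^{1/6}+x^2f^{-2/3}Z^{-3/2}
$$
of them. Since $x\ge f^{3/5}$, both this quantity and $tZ^2$ are
$\lesssim x^2f^{-2/3-1/15}$. As $\beta^2\gtrsim f^{-2/3}$, we conclude
that $\nu_0(x)^2\ll\beta^2x^2$.
\end{proof}

\section{The mollifier}\label{S:mollifier}

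For $\fa,\fb\in\cP$, let $\fa*\fb$ be the quotient of $\fa\fb$ by the
largest rational integer dividing it. This makes $\cP$ a free abelian
group, with one generator for each pair $\{\fl,\overline\fl\}$, in which
the inverse of $\fb$ is $\overline\fb$. For a function $\Phi$ on $\cP$,
put $(T_\fb\Phi)(\fa)=\Phi(\fa*\overline\fb)$. Note that
$\Nm(\fa*\overline\fb)\ge\Nm\fa/\Nm\fb$, and that
$\fa\mapsto\fa*\overline\fb$ permutes the cosets.

Let $\cS$ be the set of squarefree $\fd\in\cP$ of norm at most $z^2$ all
of whose prime factors have norm at most $z$. Write $\mu$ and $\Lambda$
for the M\"obius and von Mangoldt functions on ideals, and define the
operator
$$
M=\sum_{\fd\in\cS}\mu(\fd)\prod_{\fl\mid\fd}
\frac{\sqrt\ell\,T_\fl-1}{\ell-1}.
$$
Since $(\sqrt\ell+1)/(\ell-1)<1$ for $\ell\ge5$, we may expand this as
\begin{equation}\label{E:length}
M=\sum_{\Nm\fb\le z^2}c_\fb T_\fb,\qquad\sum_\fb|c_\fb|\ll z^2.
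\end{equation}
Let $v\in\{0,1\}$, and let $B$ be a real number with
$f^{1/2}\le B\le f^3$. Define functions $\Phi_0$ and $b$ on $\cP$ by
$$
\Phi_0(\fa)=\Nm\fa^{-1/2}\left(\log\frac{B}{\Nm\fa}\right)^v,\qquad
(M\Phi_0)(\fa)=b(\fa)\Nm\fa^{-1/2}.
$$

\begin{Lem}\label{L:mollifier}
We have $b(\co)\ge(\log B)^v$. If $\Nm\fa\le f$, then
$|b(\fa)|\lesssim1$. If moreover $\fa=\fs\fr$, where $\Nm\fs\le z$ and
every prime factor of $\fr$ has norm greater than $z$, then
$$
b(\fa)=\begin{cases}O((\log f)^v)&\text{if $\fs=\co$,}\\
-v\Lambda(\fs)&\text{if $\fs\ne\co$.}\end{cases}
$$
\end{Lem}

\begin{proof}
Put $P_s(\fa)=\Nm\fa^{-1/2-s}$. The quotient $(T_\fl P_s)(\fa)/P_s(\fa)$
is $\ell^{1/2+s}$ if $\fl\mid\fa$, and is $\ell^{-1/2-s}$ otherwise. The
prime factors of any $\fd\in\cS$ lie above distinct rational primes, and
hence $MP_s=h_sP_s$, where
$$
h_s(\fa)=\sum_{\fd\in\cS}\mu(\fd)
\prod_{\fl\mid\fd,\ \fl\mid\fa}\frac{\ell^{1+s}-1}{\ell-1}
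\prod_{\fl\mid\fd,\ \fl\nmid\fa}\frac{\ell^{-s}-1}{\ell-1}.
$$
The value and the derivative of this at $s=0$ are
\begin{align*}
h_0(\fa)&=\sum_{\fd\in\cS,\ \fd\mid\fa}\mu(\fd),\\
h_0'(\fa)&=\sum_{\fd\in\cS,\ \fd\mid\fa}\mu(\fd)
\Bigg(\sum_{\fl\mid\fd}\frac{\ell\log\ell}{\ell-1}
+\sum_{\fl\nmid\fa,\ \fd\fl\in\cS}\frac{\log\ell}{\ell-1}\Bigg).
\end{align*}
Now $\Phi_0$ is the $v$-th derivative of $B^sP_s$ at $s=0$. Thus $b=h_0$
if $v=0$, and $b(\fa)=h_0(\fa)\log(B/\Nm\fa)+h_0'(\fa)$ if $v=1$. The
divisor bound gives $|b(\fa)|\lesssim1$.

Suppose that $\fa=\fs\fr$ as in the statement. Then $\fd$ runs over all
squarefree divisors of $\fs$. For such a $\fd$, and for $\fl\nmid\fa$
with $\ell\le z$, we have $\fd\fl\in\cS$ unless $\overline\fl\mid\fd$.
The conjugate of a prime factor of $\fd$ never divides $\fa$, so the
expression in parentheses equals $\log\Nm\fd+S(\fa)$, where
$$
S(\fa)=\sum_{\fl\nmid\fa,\ \ell\le z}\frac{\log\ell}{\ell-1}
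$$
is independent of $\fd$ and satisfies $0\le S(\fa)\ll\log f$. If
$\fs=\co$, we obtain $h_0(\fa)=1$ and $h_0'(\fa)=S(\fa)$. If
$\fs\ne\co$, we obtain $h_0(\fa)=0$ and
$h_0'(\fa)=\sum_{\fd\mid\fs}\mu(\fd)\log\Nm\fd=-\Lambda(\fs)$. All of
the assertions follow.
\end{proof}

\begin{Prop}\label{P:coset}
For every coset $\cC$,
$$
\sum_{\fa\in\cC,\ z<\Nm\fa\le f^{3/4}}\frac{|b(\fa)|}{\Nm\fa^{1/2}}
\ll2^{-\omega(m)}(\log f)^{v-1/13}.
$$
\end{Prop}

\begin{proof}
We divide the sum into dyadic ranges. Since $|b(\fa)|\lesssim1$, Lemma
\ref{L:product}(ii) shows that the ideals of norm at most $f^{2/3}/z$
contribute $\lesssim z^{-1/30}$, and Proposition \ref{P:critical}(i)
shows that the factorable ideals of larger norm contribute
$\lesssim z^{-1/8}$. Both bounds suffice, as $2^{\omega(m)}\lesssim1$.

Suppose that $\fa$ is not factorable, and write $\fa=\fs\fr$, where
$\fs$ is the largest divisor of $\fa$ composed of primes of norm at most
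$z$. Then $\fr$ is rough. Also $\Nm\fs\le z$, for otherwise, on
multiplying the prime factors of $\fs$ together one at a time, we would
meet a divisor with norm in $(z,z^2]\subset(z,Z]$.

For $f^{2/3}/z\le x\le f^{3/4}$, let $R(x)$ be the sum of $|b(\fa)|$
over the ideals $\fa\in\cC$ of norm at most $x$ that are not factorable.
The ideal $\fs$ determines the coset of $\fr$, and
$x/\Nm\fs\ge f^{3/5}$. Lemma \ref{L:mollifier} and Proposition
\ref{P:critical}(ii) therefore give
$$
R(x)\ll(\log f)^v\nu_0(x)+v\sum_{\Nm\fs\le z}\Lambda(\fs)\nu_0(x/\Nm\fs)
\ll(\log f)^v\beta x.
$$
Lemma \ref{L:mollifier} and \eqref{E:trivial} also give
$R(x)\ll(\log f)^vt$. The remaining part of the sum is thus
$$
\ll(\log f)^v\sum_{x=2^{-j}f^{3/4}}\min(\beta x^{1/2},tx^{-1/2})
\ll(\log f)^v(\beta t)^{1/2}.
$$
Finally $(\beta t)^{1/2}=3^{-3\omega(m)/4}(\log\log f)^{3/4}(\log
f)^{-1/12}$, and $3^{3/4}>2$.
\end{proof}

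\section{Central values}\label{S:values}

Self-duality implies that $\psi(\overline\fa)=\overline{\psi(\fa)}$, and
that $\ff$ and $N\co$ have the same prime factors. Since $f$ is prime to
$N$, the character $\psi\chi$ is self-dual of conductor $f\ff$. Its
theta series
$$
g_\chi=\sum_{(\fa,Nf)=1}\psi(\fa)\chi(\fa)q^{\Nm\fa}
$$
is a newform of weight two on $\Gamma_0(Nf^2)$. With
$A=f\sqrt N/(2\pi)$, the function $A^s\Gamma(1+s)L(\psi\chi,1+s)$ is
entire, and is either even or odd. We take $v=0$ in the first case and
$v=1$ in the second. Theorem \ref{B} asserts that
$L^{(v)}(\psi\chi,1)\ne0$.

We use the following result of Shimura \cite{Sh} and of Gross and Zagier
\cite[Chapter V, Corollary 1.3]{GZ}.

\begin{Thm}\label{T:conjugates}
Let $g$ be a newform of weight two with trivial character, and let
$\sigma\in\Aut(\bC)$. Then $g$ and $g^\sigma$ have the same root number.
If one of $L(g,s)$ and $L(g^\sigma,s)$ vanishes to order at most one at
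$s=1$, then both vanish there to the same order.
\end{Thm}

Let $\Sigma=\Gal(F(\mu_m)/F)$, and put
$$
\rho(\fa)=\Bigg|\frac1{\#\Sigma}\sum_{\sigma\in\Sigma}\chi(\fa)^\sigma\Bigg|.
$$
This takes a constant value $\rho(\cC)\le1$ on each coset $\cC$.

\begin{Lem}\label{L:average}
(i) If $\chi(\fa)$ has order $d$, then $\rho(\fa)\ll1/\phi(d)$. Moreover
$\sum_\cC\rho(\cC)\ll2^{\omega(m)}$.

(ii) We have
$$
\sum_{\fa\in\cP,\ \Nm\fa\le z}\frac{\rho(\fa)\Lambda(\fa)}{\Nm\fa^{1/2}}
\le\log z+O\big((\log f)^{6/7}\big).
$$
\end{Lem}

\begin{proof}
(i) The average over $\Sigma$ of the conjugates of a root of unity
$\zeta$ of order $d\mid m$ is
$$
\frac1{\phi(d)}\sum_\vartheta\ \sum_{a\in(\Z/d\Z)^\times}\vartheta(a)\zeta^a,
$$
where $\vartheta$ runs over the Dirichlet characters belonging to the
field $F\cap\Q(\mu_d)$. These come from a finite set of primitive
characters that depends only on $F$. If $\vartheta$ has conductor $c$,
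then the inner Gauss sum has absolute value at most $\sqrt c$, and it
vanishes unless $d/c$ is squarefree. So $\rho(\fa)\ll1/\phi(d)$, and
only $O(2^{\omega(m)})$ divisors $d$ of $m$ give a nonzero value. Each
$d$ accounts for $\phi(d)$ cosets.

(ii) The powers $\fl^j$ with $j\ge2$ contribute at most
$2\log\sqrt z+O(1)$, by Mertens' estimate. To treat the primes, let
$2\le x\le z$ and put $k=\lfloor\log f/\log x\rfloor\ge100$. For
$d\le x$, let $j_d$ be the number of pairs $\{\fl,\overline\fl\}$ with
$\ell\le x$ for which $\chi(\fl)$ has order $d$, and choose one prime
from each such pair. The products of $k$ chosen primes give at least
$(j_d/k)^k$ distinct ideals of $\cP$. They have norm at most $f$ and lie
in at most $d$ cosets. By \eqref{E:trivial}, $(j_d/k)^k\ll df^{0.35}$.
Since $f\le x^{k+1}$, this yields $j_d\ll kx^{2/5}$, with an implied
constant independent of $k$. Using (i), and the bound
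$\phi(d)\gg x^{3/5}$ for $d>x$, we obtain
$$
\sum_{\Nm\fl\le x}\rho(\fl)\ll kx^{2/5}\sum_{d\le x}\frac1{\phi(d)}+x^{2/5}
\ll x^{2/5}\log f.
$$
The left-hand side is also $O(x)$. The primes therefore contribute
$$
\ll\sum_{x=2^j}\frac{\log x}{x^{1/2}}\min(x,x^{2/5}\log f)
\ll(\log f)^{5/6}\log\log f,
$$
which proves (ii).
\end{proof}

For $\sigma\in\Sigma$, put
$\xi_\sigma(\fa)=\psi(\fa)\chi(\fa)^\sigma\Nm\fa^{-1/2}$. Since
$\xi_\sigma(\fl)\xi_\sigma(\overline\fl)=1$, this is a unitary character
of the group $\cP$. Set $\cL(s)=\sum_{(a,Nf)=1}\eta(a)a^{-s}$, and define
$$
V(y)=\frac1{2\pi i}\int_{\mathrm{Re}(s)=1}\Gamma(1+s)
\frac{\cL(1+2s)}{\cL(1)}\,y^{-s}\frac{ds}{s^{v+1}},\qquad
\Phi(\fa)=\frac{V(\Nm\fa/A)}{\Nm\fa^{1/2}}.
$$
From now on, the parameter $B$ of Section \ref{S:mollifier} is given by
$$
\log B=\log A+\Gamma'(1)+2\cL'(1)/\cL(1).
$$
As $Nf\le f^3$, the Euler product shows that $1/\cL(1)$ and
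$\cL'(1)/\cL(1)$ are $O(\log\log f)$. Since $f\ll A\le f^2$, we do have
$f^{1/2}\le B\le f^3$.

\begin{Lem}\label{L:afe}
For every $\sigma\in\Sigma$,
$$
L^{(v)}(\psi\chi^\sigma,1)=2\cL(1)\sum_{\fa\in\cP}\xi_\sigma(\fa)\Phi(\fa).
$$
For every $\fa\in\cP$,
$$
|\Phi(\fa)-\Phi_0(\fa)|\lesssim(f\Nm\fa)^{-1/4},\qquad
|\Phi(\fa)|\lesssim\Nm\fa^{-1/2}\min(1,A/\Nm\fa).
$$
\end{Lem}

\begin{proof}
The form $g_{\chi^\sigma}$ is a conjugate of $g_\chi$, so it has the
same level and root number. Consider
$$
I=\frac1{2\pi i}\int_{\mathrm{Re}(s)=1}
A^s\Gamma(1+s)L(\psi\chi^\sigma,1+s)\frac{ds}{s^{v+1}}.
$$
Moving the contour to $\mathrm{Re}(s)=-1$ and applying the functional
equation gives $2I=L^{(v)}(\psi\chi^\sigma,1)$. Every integral ideal
prime to $Nf$ is uniquely the product of a positive integer and an ideal
of $\cP$, and so
$$
L(\psi\chi^\sigma,1+s)=\cL(1+2s)\sum_{\fa\in\cP}\xi_\sigma(\fa)\Nm\fa^{-1/2-s}.
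$$
Integrating term by term proves the identity.

The definition of $V$ gives $|V(y)|\lesssim y^{-1}$. Now move its
contour to $\mathrm{Re}(s)=-1/4$. On this line
$|\cL(1+2s)|\ll2^{\omega(Nf)}(1+|s|)$, so the new integral is
$\lesssim y^{1/4}$. The only pole crossed is at $s=0$, and for
$y=\Nm\fa/A$ the residue is $(\log(B/\Nm\fa))^v$. Both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $L^{(v)}(\psi\chi,1)=0$. By Theorem \ref{T:conjugates} and
Lemma \ref{L:afe}, we have $\sum_\fa\xi_\sigma(\fa)\Phi(\fa)=0$ for
every $\sigma\in\Sigma$. Replacing $\Phi$ by $T_\fb\Phi$ multiplies this
absolutely convergent sum by $\xi_\sigma(\fb)$. Hence
$\sum_\fa\xi_\sigma(\fa)(M\Phi)(\fa)=0$, and averaging over $\sigma$
gives
\begin{equation}\label{E:inequality}
|(M\Phi)(\co)|\le\sum_{\fa\ne\co}\rho(\fa)|(M\Phi)(\fa)|.
\end{equation}

Let $\cC$ be a coset. By \eqref{E:length}, the second bound of Lemma
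\ref{L:afe}, and \eqref{E:trivial} applied on dyadic ranges,
\begin{align*}
\sum_{\fa\in\cC,\ \Nm\fa>f^{3/4}}|(M\Phi)(\fa)|
&\ll z^2\max_{\cC'}\sum_{\fc\in\cC',\ \Nm\fc>f^{3/4}/z^2}|\Phi(\fc)|\\
&\lesssim z^2\,\#H\left(zf^{-3/8}+A^{1/2}f^{-1}\right)\\
&\lesssim z^3f^{-1/24}+z^2A^{1/2}m^{-1}.
\end{align*}
The second inequality of \eqref{E:hyp} gives
$A^{1/2}m^{-1}\le f^{-2\delta}$, so the last line is $O(z^{-1})$.

If $\Nm\fa\le f^{3/4}$, then \eqref{E:length} and the first bound of
Lemma \ref{L:afe} give
$$
\left|(M\Phi)(\fa)-b(\fa)\Nm\fa^{-1/2}\right|
\lesssim z^{5/2}(f\Nm\fa)^{-1/4}\le z^{5/2}f^{-1/16}\Nm\fa^{-1/2}.
$$
By Lemma \ref{L:product}(i), the sum of these errors over $\fa\in\cC$ is
$\lesssim z^{5/2}f^{-1/16}\le z^{-1}$.

Since $\sum_\cC\rho(\cC)\lesssim1$, inequality \eqref{E:inequality} now
becomes
$$
b(\co)\le\sum_{\fa\in\cP,\ 1<\Nm\fa\le f^{3/4}}
\frac{\rho(\fa)|b(\fa)|}{\Nm\fa^{1/2}}+O(z^{-1/2}).
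$$
For $1<\Nm\fa\le z$ we have $|b(\fa)|=v\Lambda(\fa)$, and we apply Lemma
\ref{L:average}(ii). For $\Nm\fa>z$ we apply Proposition \ref{P:coset}
and Lemma \ref{L:average}(i). The result is
$$
\left(\tfrac12\log f\right)^v\le b(\co)
\le\frac{v\log f}{100}+O\big((\log f)^{v-1/13}\big).
$$
For either value of $v$, this is false once $f$ exceeds an effectively
computable constant $C(F,\delta)$.
\end{proof}

\begin{Rem}\label{R:cubes}
Suppose that $f=p^c$, where $p\nmid2N$ and $c\ge3$. The group
$(1+p\co)/(1+p\Z+p^c\co)$ is cyclic of order $p^{c-1}$, and $\chi$ is
faithful on it. Hence $m=ap^{c-1}$ for some integer $a$, and
$3^{\omega(m)}\le3^{\omega(a)+1}\le9a/2$. Thus \eqref{E:hyp} holds with
$\delta=1/20$ as soon as $f$ is large in terms of $N$.
\end{Rem}

\section{Selmer groups}\label{S:selmer}

We return to the curve $E$ and its Hecke character $\psi$. The field $K$
is now one of the nine imaginary quadratic fields of class number one.
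Let $p>3$ be a prime not dividing $N$, either split or inert, and set
$$
\Gamma_n=\Gal(D_n/K),\quad
s_n=\tfrac12\corank_{\Z_p}\Sel_{p^\infty}(E/D_n),\quad
r_n=\rank_\co E(D_n).
$$
For inert $p$, the number $s_n$ is the left-hand side of
\eqref{E:formula}.

A character $\chi$ of $\Gamma_n$ of order $p^n>1$ is a ring class
character of conductor $p^{n+1}$. The root number of $\psi\chi$ is
$\eta(p)^{n+1}\ep$ (see \cite[p.~247]{Gr}), and we write this as
$(-1)^{v_n}$ with $v_n\in\{0,1\}$. When $p$ is inert, $v_n=1$ if and
only if $(-1)^n=\ep$.

For a newform $g$ of weight two with trivial character, let $J_g/\Q$ be
the abelian variety attached to its Galois orbit. We use the theorem of
Gross--Zagier and Kolyvagin--Logach\"ev (\cite{GZ}, \cite{KL}; see also
\cite[Theorem A]{Zh}): if $\ord_{s=1}L(g,s)=v\le1$, then $J_g(\Q)$ has
rank $v\dim J_g$, and $\Sha(J_g/\Q)$ is finite. The following
consequence is standard (cf.~\cite{LX}).

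\begin{Prop}\label{P:layer}
Let $n\ge1$, and suppose that $\ord_{s=1}L(\psi\chi,s)\le1$ for every
character $\chi$ of $\Gamma_n$ of order $p^n$. Then
$$
s_n-s_{n-1}=r_n-r_{n-1}=v_n\phi(p^n).
$$
\end{Prop}

\begin{proof}
Let $D_n^+=D_n\cap\mathbf R$, and let $R_n$ be the restriction of
scalars of $E$ from $D_n^+$ to $\Q$. We have $D_n=KD_n^+$, and $E$ is
isogenous over $\Q$ to its twist by $\eta$. It follows that
$s_n=\corank_{\Z_p}\Sel_{p^\infty}(R_n/\Q)$ and $r_n=\rank R_n(\Q)$.

The permutation representation on the embeddings of $D_n^+$ restricts
over $K$ to the regular representation of $\Gamma_n$. So, after
extension of scalars, the rational Tate module of $R_n$ is the sum of
the Galois representations attached to the forms $g_\chi$, as $\chi$
runs over the characters of $\Gamma_n$. The forms $g_\chi$ with $\chi$
of order $p^n$ are distinct. They are permuted by $\Aut(\bC/K)$ and
fixed by complex conjugation, so they make up a union of Galois orbits.
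Let $J$ be the product of the varieties $J_g$ attached to these orbits.
Then $\dim J=\phi(p^n)$, and by Faltings' theorem \cite{Fa}, $R_n$ is
isogenous to $R_{n-1}\times J$. Each of the $L$-functions in question
vanishes to order exactly $v_n$. Hence the rank and the Selmer corank of
$J$ over $\Q$ are both equal to $v_n\phi(p^n)$.
\end{proof}

For the first layer we use a control argument. It rests on the
surjectivity of a local norm map, as in the cyclotomic case
(cf.~\cite{Ku}).

\begin{Prop}\label{P:control}
Suppose that $p$ is inert, and let $d_p$ be the dimension of
$\Sel_{p^\infty}(E/K)[p]$ over $\co/\fp$. Then $s_1=s_0+j(p-1)$ for some
integer $j$ with $v_1\le j\le d_p$.
\end{Prop}

\begin{proof}
We first show that restriction gives an isomorphism
\begin{equation}\label{E:control}
\Sel_{p^\infty}(E/K)\cong\Sel_{p^\infty}(E/D_1)^{\Gamma_1}.
\end{equation}
Over $\co_\fp$, the formal group $\widehat E$ of $E$ is the Lubin--Tate
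group with parameter $-p$. A point of order $p$ therefore generates an
extension of $K_\fp$ of degree $p^2-1$. So $E(D_1)[p]=0$, and
$H^1(K,E[p^\infty])\cong H^1(D_1,E[p^\infty])^{\Gamma_1}$. It remains to
check that
$$
H^1\big(\Gal(D_{1,w}/K_u),E(D_{1,w})\big)=0
$$
for each finite place $u$ of $K$ and each place $w$ above it.

If $u\nmid p$, the extension is unramified. When $u\nmid pN$ the
vanishing follows from Lang's theorem. When $u\mid N$, inertia acts on
$E[p]$ through a nontrivial subgroup of $\co^\times$. As $p>3$, the
profinite group $E(D_{1,w})$ then has order prime to $p$, and again the
cohomology vanishes.

Now let $u=\fp$, put $L=D_{1,w}$, and let $\fm$ be the maximal ideal of
the integers of $L$. By Tate duality, we must show that the norm
$E(L)\to E(K_\fp)$ is surjective. Its cokernel is killed by $p$, and
$\#E(\co/\fp)=(p+1)^2$, so it suffices to treat
$\widehat E(\fm)\to\widehat E(p\co_\fp)$. Choose a coordinate on
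$\widehat E$ with logarithm
$$
\lambda(X)=\sum_{i\ge0}X^{p^{2i}}/(-p)^i.
$$
Then $\lambda$ identifies $\widehat E(p\co_\fp)$ with $p\co_\fp$, and
$\lambda(x)\equiv x\pmod{\fm^2}$ for $x\in\fm$. The extension $L/K_\fp$
is totally ramified and cyclic of degree $p$, with conductor $\fp^2$, so
its different is $\fm^{2(p-1)}$. Hence $\Tr(\fm)=p\co_\fp$ and
$\Tr(\fm^2)=p^2\co_\fp$ (see \cite[Chapter V, \S3]{Se}). It follows that
$\Tr\lambda(x)$ generates $p\co_\fp$ for some $x\in\fm$. The norm is
$\co_\fp$-linear, and so it is surjective. This proves
\eqref{E:control}.

By \eqref{E:control} and Nakayama's lemma, the Pontryagin dual $X$ of
$\Sel_{p^\infty}(E/D_1)$ is generated by $d_p$ elements over
$\co_\fp[\Gamma_1]$, and
$$
X\otimes_{\co_\fp}K_\fp\cong K_\fp^{s_0}\oplus K_\fp(\mu_p)^j
$$
with $j\le d_p$. Finally, \cite[Theorem 5.4]{AH}, whose hypothesis
(Rubin's conjecture) is proved in \cite{BKO}, expresses
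$s_n-\sum_{1\le k\le n}v_k\phi(p^k)$, for all $n\ge0$, as a constant
plus the $\co_\fp$-ranks of two quotients $Y_\pm/\omega_n^\pm Y_\pm$.
Here $Y_\pm$ are fixed Iwasawa modules and $\omega_n^\pm$ divides
$\omega_{n+1}^\pm$. These ranks do not decrease with $n$, so $j\ge v_1$.
\end{proof}

\begin{Thm}\label{final}
For every $\delta>0$ there is an effectively computable constant
$C=C(\delta)$ such that the following statements hold for every $E$ as
above and every prime $p\nmid6N$.

(i) If $p^{n_0}\ge CN^{1/2+\delta}$, then for all $n\ge n_0$,
$$
s_n-s_{n_0}=r_n-r_{n_0}=\sum_{n_0<k\le n}v_k\phi(p^k).
$$
In particular, the corank of $\Sha(E/D_n)[p^\infty]$ is constant for
$n\ge n_0$.

(ii) If $p$ is inert and $p\ge CN^{1/2+\delta}$, then \eqref{E:formula}
holds for all $n\ge1$ with $e=s_0+i(p-1)$, where $i$ is an integer
satisfying $0\le i\le d_p-v_1$.
\end{Thm}

\begin{proof}
We may assume that $\delta\le1$. Let $C>1$ be at least as large as the
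constants $C(K,\delta/24)$ of Theorem \ref{B}, for each of the nine
fields $K$. Let $k>n_0$ and put $P=p^{k-1}$. Then
$P\ge CN^{1/2+\delta}>1$, and in particular $k\ge2$. A character of
$\Gamma_k$ of order $m=p^k$ has conductor $f=p^{k+1}$, and
$C\le f\le P^3$. We have $\omega(m)=1$ and $m\ge f^{2/3}$. Also
$N\le P^{2/(1+2\delta)}$, so that
$$
(Nf^2)^{1/4}=mN^{1/4}P^{-1/2}\le mP^{-\delta/3},\qquad Nf^2\le P^8.
$$
Thus \eqref{E:hyp} holds with $\delta/24$ in place of $\delta$. Theorem
\ref{B} and Proposition \ref{P:layer} now give (i). For (ii), take
$n_0=1$. Then $e=s_1-v_1(p-1)$, and Proposition \ref{P:control} applies.
\end{proof}

Theorem \ref{A}(i) is contained in the first part of Theorem
\ref{final}. Under the hypotheses of Theorem \ref{A}(ii), the theorem of
Gross--Zagier and Kolyvagin shows that $\Sel_{p^\infty}(E/\Q)$ is
divisible of corank $\rank E(\Q)=v_1$. The twist of $E$ by $\eta$ is
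related to $E$ by an isogeny of degree $|\Delta|$, which is prime to
$p$, so $\Sel_{p^\infty}(E/K)\cong(K_\fp/\co_\fp)^{v_1}$. Hence
$d_p=s_0=v_1$, and the second part of Theorem \ref{final} gives
$e=s_0=\rank E(\Q)$. This is \eqref{E:formula} for $n=0$, and the proof
of Theorem \ref{A} is complete.

\begin{thebibliography}{99}

\bibitem{AH}
A. Agboola, B. Howard.
\newblock Anticyclotomic Iwasawa theory of CM elliptic curves II.
\newblock {\em Math. Res. Lett.} 12 (2005) 611--622.

\bibitem{BKS}
J. Bourgain, S. Konyagin, I. Shparlinski.
\newblock Product sets of rationals, multiplicative translates of
subgroups in residue rings, and fixed points of the discrete logarithm.
\newblock {\em Int. Math. Res. Not.} (2008), Art. ID rnn090.

\bibitem{BKNO}
A. Burungale, S. Kobayashi, K. Nakamura, K. Ota.
\newblock Anticyclotomic Iwasawa theory of CM elliptic curves at
ramified primes.
\newblock Preprint, arXiv:2608.06879.

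\bibitem{BKO}
A. Burungale, S. Kobayashi, K. Ota.
\newblock Rubin's conjecture on local units in the anticyclotomic tower
at inert primes.
\newblock {\em Ann. Math.} 194 (2021) 943--966.

\bibitem{Ch}
G. Chinta.
\newblock Analytic ranks of elliptic curves over cyclotomic fields.
\newblock {\em J. Reine Angew. Math.} 544 (2002) 13--24.

\bibitem{CG}
J. Cilleruelo, M. Z. Garaev.
\newblock Congruences involving product of intervals and sets with small
multiplicative doubling modulo a prime and applications.
\newblock {\em Math. Proc. Cambridge Philos. Soc.} 160 (2016) 477--494.

\bibitem{Co}
D. Cox.
\newblock {\em Primes of the Form $x^2+ny^2$}.
\newblock Wiley (1989).

\bibitem{Fa}
G. Faltings.
\newblock Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
Zahlk\"orpern.
\newblock {\em Invent. Math.} 73 (1983) 349--366.

\bibitem{Gr}
R. Greenberg.
\newblock On the Birch and Swinnerton-Dyer conjecture.
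\newblock {\em Invent. Math.} 72 (1983) 241--265.

\bibitem{GZ}
B. Gross, D. Zagier.
\newblock Heegner points and derivatives of $L$-series.
\newblock {\em Invent. Math.} 84 (1986) 225--320.

\bibitem{HR}
H. Halberstam, H.-E. Richert.
\newblock {\em Sieve Methods}.
\newblock Academic Press (1974).

\bibitem{Ji}
H. Jia.
\newblock On $L$-functions of Hecke characters and anticyclotomic towers.
\newblock arXiv:2412.05867.

\bibitem{KL}
V. Kolyvagin, D. Logach\"ev.
\newblock Finiteness of the Shafarevich--Tate group and the group of
rational points for some modular abelian varieties.
\newblock {\em Leningrad Math. J.} 1 (1990) 1229--1253.

\bibitem{Ku}
M. Kurihara.
\newblock On the Tate Shafarevich groups over cyclotomic fields of an
elliptic curve with supersingular reduction I.
\newblock {\em Invent. Math.} 149 (2002) 195--224.

\bibitem{LX}
H. Li, R. Xu.
\newblock On the Mordell--Weil rank of certain CM abelian varieties over
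anticyclotomic towers.
\newblock arXiv:2502.12648.

\bibitem{PT}
V. Pa\c sol, G. \c Turca\c s.
\newblock Central nonvanishing of Dirichlet twists and stabilization in
cyclotomic towers.
\newblock Preprint, arXiv:2612.41574.

\bibitem{Ro}
D. Rohrlich.
\newblock On $L$-functions of elliptic curves and anticyclotomic towers.
\newblock {\em Invent. Math.} 75 (1984) 383--408.

\bibitem{Ru87}
K. Rubin.
\newblock Local units, elliptic units, Heegner points and elliptic
curves.
\newblock {\em Invent. Math.} 88 (1987) 405--422.

\bibitem{Se}
J.-P. Serre.
\newblock {\em Local Fields}.
\newblock Springer (1979).

\bibitem{Sh}
G. Shimura.
\newblock On the periods of modular forms.
\newblock {\em Math. Ann.} 229 (1977) 211--221.

\bibitem{Zh}
S. Zhang.
\newblock Heights of Heegner points on Shimura curves.
\newblock {\em Ann. Math.} 153 (2001) 27--147.

\end{thebibliography}
\end{document}
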